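# SYMMETRY AND SYMMETRY BREAKING FOR THE GROUND STATES OF A CLASS OF QUASILINEAR ELLIPTIC EQUATIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the autonomous equation associated with the Lagrangian $\frac12B(u)Du\cdot Du-H(u)$, for which Squassina asked whether a Gidas–Ni–Nirenberg theorem holds. The equation is always invariant under $x\mapsto-x$, but in general under no reflection. We prove that its least energy solutions necessarily inherit its symmetries if and only if $N=2$. For every $N\geqslant3$ there are smooth data, with positive mass, such that no least energy solution has a centre of symmetry. In the plane, all positive solutions with one critical point are symmetric, and least energy solutions are among them. The counterexample comes from an isoperimetric problem for three nested crystals. The planar result follows from a hodograph transformation and Wirtinger's inequality.

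## 1. Introduction and the main results

Let $N\geqslant2$ and let $B(s)=(b_{ij}(s))$ be a symmetric positive definite $N\times N$ matrix depending on $s\in\mathbb R$.

By the work of Gidas, Ni and Nirenberg [GNN] (see also [LN]), the positive solutions of $-\Delta u=h(u)$ in $\mathbb R^N$ which vanish at infinity are radial whenever $h\in C^1$, $h(0)=0$ and $h'(0)<0$. The fine description of spikes in singularly perturbed semilinear problems rests on this fact. In [Sq], Squassina constructed spikes for quasilinear problems whose limiting equation is

$$
-\sum_{i,j=1}^ND_j(b_{ij}(u)D_iu)+\frac12\sum_{i,j=1}^Nb_{ij}'(u)D_iuD_ju=h(u)\quad\text{in }\mathbb R^N.\tag{1}
$$

He asked whether symmetry and uniqueness theorems hold for (1) [Sq, Problems 5.1 and 5.2].

The isotropic case is now well understood. Least energy solutions are radial for Lagrangians of the form $j(u,|Du|)-H(u)$. This was proved by Jeanjean and Squassina [JS], following the reflection method of Lopes [Lo], Mariş [Ma] and Byeon, Jeanjean and Mariş [BJM]. Uniqueness results for scalar $B$ are in [GS]. Some anisotropy can also be handled: convex symmetrization [AFTL] applies to a fixed norm of the gradient, and moving planes apply when the equation is invariant under a reflection. If the eigenvectors of $B(s)$ turn with $s$, in general none of these tools is available.

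Radial solutions exist only if $B$ is scalar on their range (Remark 1.3). The meaningful question is therefore whether a solution inherits, up to a translation, the symmetries of the equation, namely the group

$$
\mathscr G:=\{R\in GL(N):\ RB(s)R^T=B(s)\ \text{for every }s\geqslant0\}.
$$

For $B=I$ this is the Gidas–Ni–Nirenberg theorem. Since $-I\in\mathscr G$ for every $B$, the least one could expect is that a ground state has a *centre of symmetry*, that is, a point $x_0$ with $u(x_0+x)=u(x_0-x)$ for all $x$. We show that this is false in every dimension $N\geqslant3$, whereas in the plane ground states have all the symmetries of the equation.

We assume that $B\in C^\infty(\mathbb R)$ and that, for some $\nu_0,s_1>0$,

$$
B,\,B'\ \text{are bounded},\qquad B(s)\geqslant\nu_0I,\qquad B'(s)\geqslant0\ \text{ for }s\geqslant s_1.\tag{2}
$$

The nonlinearity $h\in C^1([0,\infty))\cap C^\infty((0,\infty))$ is of Berestycki–Lions type [BL]. With $H(s)=\int_0^sh$, we require

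$$
h(0)=0,\qquad h'(0)<0,\qquad|h(s)|\leqslant C(s+s^q),\qquad H(s_0)>0\ \text{ for some }s_0>0,\tag{3}
$$

where $q>1$ and $(N-2)q<N+2$. By a *solution* of (1) we mean a positive classical solution which belongs to $H^1(\mathbb R^N)$ and vanishes at infinity. Set

$$
T(u):=\frac12\int_{\mathbb R^N}B(u)Du\cdot Du,\qquad V(u):=\int_{\mathbb R^N}H(u),\qquad J:=T-V.
$$

A *least energy solution* minimizes $J$ among all solutions. Such solutions exist under (2) and (3) (Proposition 2.1).

Our main result is the following.

**Theorem 1.1.** *For every $N\geqslant3$ there exist $B,h\in C^\infty$ satisfying (2) and (3), with $B'\leqslant0$ everywhere and $B'=0$ outside a compact subset of $(0,\infty)$, such that:*

(a) *no least energy solution of (1) has a centre of symmetry;*

(b) *equation (1) has two least energy solutions which have the same maximum and the same distribution function, but are not translates of each other.*

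The restriction on the dimension is sharp.

**Theorem 1.2.** *Let $N=2$ and assume (2) and (3). Then:*

(a) *if a solution $u$ of (1) has exactly one critical point $x_0$, then*

$$
u(x_0+Rx)=u(x_0+x)\quad\text{for every }R\in\mathscr G\text{ and }x\in\mathbb R^2;
$$

(b) *every least energy solution has exactly one critical point.*

Part (a) involves no minimality or stability assumption. To our knowledge, neither the failure nor the validity of central symmetry was known for (1) in the absence of reflections.

To prove Theorem 1.1 we pass, in the manner of Modica [Mo] and Bouchitté [Bo], to a sharp interface problem for three nested sets. A rigidity theorem of Figalli and Zhang [FZ] and the reflection device of [Lo, Ma] force the outer set to be a cube. The inner set separates two pockets, each running along the three edges issuing from one of two opposite vertices. In each pocket the middle set can choose between two separated states. We tune the parameters so that the Pohozaev relation can hold only if the two pockets choose differently.

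To prove Theorem 1.2(a) we take as independent variables the classical $P$–function (see [Sp]) and the direction of $Du$. Comparing planar solutions at points where their first order data agree goes back to Hopf. It was used in [Mi] and, together with the flux of the stress tensor, in the recent proofs of uniqueness for the Lane–Emden problem in convex planar domains [BCDT, CLPZZ]. Part (b) is a nodal domain argument in the spirit of [Lin, CC].

**Remark 1.3.** Suppose that $u=U(|x|)$ is a solution and let $B^\circ$ be the trace–free part of $B$. The angular part of (1) says that $B^\circ(U(t))U'(t)^2/t^2$ is independent of $t$. Letting $t\to\infty$, we see that it vanishes. Hence $B$ is scalar on the range of $u$.

**Remark 1.4.** The matrix in Theorem 1.1 satisfies all the structural conditions imposed on the coefficients in [Sq]. The nonlinearity is one for which the theorem of [GNN] applies. However, it changes sign several times and does not satisfy the Ambrosetti–Rabinowitz condition used in [Sq] to construct spikes. We do not know whether central symmetry can fail under that condition.

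The paper is arranged in this way:

– Section 2 characterizes least energy solutions as constrained minimizers.

– Section 3 contains the proof of Theorem 1.2.

– Sections 4 and 5 establish symmetry breaking for the sharp interface problem.

– Section 6 completes the proof of Theorem 1.1.

– Section 7 lists some questions left open.

– Section 8 collects the known facts on perimeters and nodal sets that we use.

## 2. The variational characterization of least energy solutions

By the estimates of [LU] for bounded solutions of equations with natural growth, every solution is smooth and $Du\to0$ at infinity. The Pucci–Serrin identity [PS], used as in [Sq, Lemma 3.5], gives

$$
(N-2)\,T(u)=N\,V(u).\tag{4}
$$

Put $h(s)=h'(0)s$ for $s<0$. Let $\mathscr C$ be the set of $u\in H^1(\mathbb R^N)\setminus\{0\}$ with $V(u)\geqslant1$ if $N\geqslant3$, and with $V(u)\geqslant0$ if $N=2$. The next result adapts classical arguments [BL, BrL, JS].

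**Proposition 2.1.** *The infimum $\tau$ of $T$ on $\mathscr C$ is attained, and every minimizer is a dilation of a solution. Least energy solutions exist. If $N=2$, they minimize $T$ on $\mathscr C$. If $N\geqslant3$, their energy is*

$$
\min_{V(u)>0}\ \max_{t>0}\ J(u(\cdot/t)).\tag{5}
$$

*Proof.* STEP I. Let $(u_n)$ be a minimizing sequence, dilated so that $\|u_n\|_2=1$ if $N=2$. Since $H(s)\leqslant-cs^2+C|s|^{q+1}$, the sequence is bounded in $H^1$ and stays away from $0$ in $L^{q+1}$. By Lions' lemma [L], after translations a subsequence converges weakly and a.e. to some $u\neq0$.

Choose $L_n\to\infty$ so slowly that the norms of $u_n-u$ in $L^2$ and $L^{q+1}$ of $\{|x|<2L_n\}$ tend to zero. Then choose $\varrho_n\in[L_n,2L_n-1]$ such that the $H^1$ norm of $u_n$ on $\{\varrho_n<|x|<\varrho_n+1\}$ tends to zero. Let $w_n=\min\{1,(|x|-\varrho_n)^+\}u_n$. By lower semicontinuity on balls,

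$$
\tau\geqslant T(u)+\limsup_nT(w_n),\qquad V(w_n)=V(u_n)-V(u)+o(1).
$$

If $N=2$ and $V(u)<0$, then $w_n\in\mathscr C$ for large $n$, which contradicts $T(u)>0$. If $N\geqslant3$, scaling gives $T\geqslant\tau(V^+)^{(N-2)/N}$. Then $V(u)\leqslant0$ is excluded by $T(u)>0$, and $0<V(u)<1$ is excluded by strict concavity. In all cases $u\in\mathscr C$, and $u$ is a minimizer.

STEP II. Let $u$ be any minimizer. Comparison with $u^+$ shows that $u\geqslant0$. Moreover $h(u)\not\equiv0$, because $u$ takes small positive values. The functionals are $C^1$ along finite dimensional spaces of directions in $H^1\cap L^\infty$. Hence $u$ is a weak solution of (1) with $\lambda h$ in place of $h$, for some $\lambda\geqslant0$.

By (2), $(u-s_1)^+$ is a subsolution of a uniformly elliptic equation in divergence form with subcritical right hand side. Thus $u$ is bounded, by Moser's iteration. By [LU], $u$ is of class $C^2$ with bounded gradient, so it vanishes at infinity. The strong maximum principle gives $u>0$ and $\lambda>0$. A dilation of $u$ is therefore a solution.

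STEP III. If $N=2$, by (4) every solution lies in $\mathscr C$ and has $J=T$. Moreover $T$ is invariant under dilations. If $N\geqslant3$, the maximum in (5) is a fixed multiple of $T(u)^{N/2}V(u)^{1-N/2}$, and for a solution it is attained at $t=1$, by (4). The assertions follow. $\square$

## 3. The hodograph transformation and symmetry in the plane

Throughout this section $N=2$. After a linear change of variables we may assume $B(0)=I$, so that $\mathscr G\subset O(2)$. We write $\xi^\perp=(-\xi_2,\xi_1)$ and $e=e(\theta)=(\cos\theta,\sin\theta)$.

Let $u$ be a solution whose only critical point is the origin, and let $M=u(0)=\max u$. Define $p:\mathbb R^2\to\mathbb R$ and $\theta:\mathbb R^2\setminus\{0\}\to\mathbb R/2\pi\mathbb Z$ by

$$
p:=\tfrac12B(u)Du\cdot Du+H(u),\qquad Du=|Du|\,e(\theta).
$$

**Lemma 3.1.** *We have $H(M)>0$, and $(p,\theta)$ is a diffeomorphism of $\mathbb R^2\setminus\{0\}$ onto $(0,H(M))\times\mathbb R/2\pi\mathbb Z$. Moreover*

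$$
p(x)>H(s)\quad\text{for every }x\neq0\text{ and }0\leqslant s\leqslant u(x).\tag{6}
$$

*Proof.* Equation (1) reads $\operatorname{tr}(BD^2u)+\frac12B'Du\cdot Du+h(u)=0$. Hence

$$
Dp=D^2u\,BDu-\operatorname{tr}(BD^2u)\,Du .
$$

For symmetric $2\times2$ matrices one has $AB\xi-\operatorname{tr}(AB)\xi=(BA\xi^\perp)^\perp$. Since $|Du|^2D\theta=D^2u\,(Du)^\perp$, we obtain in $\mathbb R^2\setminus\{0\}$

$$
Dp=|Du|^2(BD\theta)^\perp,\qquad\operatorname{div}\Big(\frac{B\,Dp}{|Du|^2\det B}\Big)=\operatorname{div}(D\theta)^\perp=0.\tag{7}
$$

Now $p(0)=H(M)$, $p\to0$ at infinity, and $\int p=T(u)>0$ by (4). By the strong maximum principle, $p$ has no local extremum in $\mathbb R^2\setminus\{0\}$, and $0<p<H(M)$ there.

For $0<c<H(M)$, every component of $\{p>c\}$ therefore contains the origin, and every component of $\{p<c\}$ contains a neighbourhood of infinity. So both sets are connected, and Lemma 8.3 gives $Dp\neq0$ away from the origin. By (7), $Dp$ and $D\theta$ are linearly independent there.

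Thus $(p,\theta)$ is a proper local diffeomorphism into the cylinder, hence a covering. Along a level curve of $u$ the angle $\theta$ turns exactly once, so the covering has one sheet.

Finally, let $0<s<M$. The minimum of $p$ on the compact set $\{u\geqslant s\}$ is attained where $u=s$, and there $p>H(s)$. This gives (6), the case $s=0$ being already known. $\square$

The conservation laws associated with translations are

$$
\operatorname{div}\Big(D_ju\,B(u)Du-\big(\tfrac12B(u)Du\cdot Du-H(u)\big)e_j\Big)=0,\qquad j=1,2 .
$$

They say that there exists $\Phi:\mathbb R^2\to\mathbb R^2$ with

$$
d\Phi=p\,dx-B(u)Du\;du .
$$

Put $\beta(s,\theta)=(B(s)e\cdot e)^{1/2}$ and

$$
\mathcal S(s,p,\theta):=\int_0^s\sqrt{2(p-H(t))}\;\beta(t,\theta)\,dt,\qquad\rho:=(\Phi-px)\cdot e+\mathcal S(u,p,\theta).
$$

By Lemma 3.1 we may regard $x$, $u$ and $\rho$ as smooth functions of $(p,\theta)$. Subscripts on $\mathcal S$ denote its partial derivatives as a function of three variables, evaluated at $s=u$.

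**Lemma 3.2.** *The following identities hold:*

$$
\rho_{\theta\theta}+\rho=\int_0^u\sqrt{2(p-H(t))}\;\frac{\det B(t)}{\beta(t,\theta)^3}\,dt,\qquad
\rho_{pp}=-\int_0^u\frac{\beta(t,\theta)}{(2(p-H(t)))^{3/2}}\,dt,\tag{8}
$$

$$
x=(\mathcal S_p-\rho_p)\,e+(\mathcal S_{p\theta}-\rho_{p\theta})\,e^\perp.\tag{9}
$$

*Proof.* From $\sqrt{2(p-H(u))}=\beta|Du|$ we get

$$
\mathcal S_s=BDu\cdot e,\qquad\mathcal S_{s\theta}=BDu\cdot e^\perp,\qquad\mathcal S_{sp}=1/|Du| .
$$

Let $Y=\Phi-px$. Then $dY=-x\,dp-BDu\,du$, and $du=|Du|\,e\cdot dx$. The terms containing $du$ and $dx$ cancel in each of the following differentials:

$$
\begin{aligned}
d\rho&=(\mathcal S_p-x\cdot e)\,dp+(\mathcal S_\theta+Y\cdot e^\perp)\,d\theta,\\
d\rho_p&=\mathcal S_{pp}\,dp+(\mathcal S_{p\theta}-x\cdot e^\perp)\,d\theta,\\
d\rho_\theta&=(\mathcal S_{p\theta}-x\cdot e^\perp)\,dp+(\mathcal S_{\theta\theta}-Y\cdot e)\,d\theta .
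\end{aligned}
$$

These give (9), as well as $\rho_{pp}=\mathcal S_{pp}$ and $\rho_{\theta\theta}+\rho=\mathcal S_{\theta\theta}+\mathcal S$. Since $\beta_{\theta\theta}+\beta=\det B/\beta^3$, we obtain (8). $\square$

*Proof of Theorem 1.2.* STEP I. We prove (a), with $x_0=0$. Let $R\in\mathscr G$. The solution $\widetilde u(x)=u(Rx)$ also has its only critical point at $0$, and has maximum $M$. We apply the above construction to it, with $\widetilde\Phi(x)=R^T\Phi(Rx)$. This produces functions $\widetilde x,\widetilde u,\widetilde\rho$ on the same cylinder.

Identifying $\theta$ with $e(\theta)$, we have $\widetilde\rho(p,e)=\rho(p,Re)$. Hence $\psi:=\rho-\widetilde\rho$ has zero mean in $\theta$ for every $p$, and so does $\psi_p$.

The integrands in (8) are positive. At each $(p,\theta)$, therefore, $\psi_{\theta\theta}+\psi$ has the sign of $u-\widetilde u$, and $\psi_{pp}$ has the opposite sign. Set

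$$
\mathcal Q(p):=\int_0^{2\pi}(\psi_\theta^2-\psi^2)\,d\theta .
$$

Wirtinger's inequality gives $\mathcal Q\geqslant0$ and

$$
\mathcal Q''=2\int_0^{2\pi}(\psi_{p\theta}^2-\psi_p^2)\,d\theta-2\int_0^{2\pi}\psi_{pp}(\psi_{\theta\theta}+\psi)\,d\theta\geqslant0 .
$$

On the other hand, by Fourier expansion and the boundedness of the first integrand in (8),

$$
\mathcal Q(p)\leqslant\int_0^{2\pi}(\psi_{\theta\theta}+\psi)^2\,d\theta\leqslant C\max_\theta|u(p,\theta)-\widetilde u(p,\theta)|^2 .
$$

Both $u$ and $\widetilde u$ tend uniformly to $0$ as $p\to0$, and to $M$ as $p\to H(M)$. Thus $\mathcal Q$ is convex, nonnegative and vanishes at both ends. Consequently $\mathcal Q\equiv0$.

By the equality case of Wirtinger's inequality, $\psi=a(p)\cdot e$ for a vector valued function $a$. The first identity in (8) now gives $u=\widetilde u$ on the cylinder, and the second gives $a''=0$. By (9), $x-\widetilde x=-a'$ is constant. The constant is zero, because $x,\widetilde x\to0$ as $p\to H(M)$. Hence $u=\widetilde u$ on $\mathbb R^2$.

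STEP II. We prove (b). Let $u$ be a least energy solution and translate any one of its critical points to the origin. The odd function $w(x)=u(x)-u(-x)$ solves a linear elliptic equation with smooth coefficients, and $w(0)=0$, $Dw(0)=0$.

Suppose that $w\not\equiv0$. Let $\omega$ be a component of $\{w>0\}$ and put $w_1=w\chi_{\omega\cup(-\omega)}\in H^1(\mathbb R^2)$. The function $u-w_1$ equals $u(-x)$ on the symmetric set $\omega\cup(-\omega)$ and $u(x)$ elsewhere. So it has the same values of $T$ and $V$ as $u$. By Proposition 2.1 it is a minimizer, and therefore smooth.

It follows that $w_1$ is smooth. It solves the equation of $w$ on the dense set $\{w\neq0\}$, hence everywhere, and unique continuation yields $w_1=w$. Thus $\{w>0\}=\omega$ and $\{w<0\}=-\omega$ are connected, in contradiction with Lemma 8.3.

We conclude that every critical point of $u$ is a centre of symmetry. Two distinct centres would make $u$ periodic. Hence the maximum point is the only critical point. $\square$

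## 4. Energy estimates for two nested sets in a cube

In this section and the next, sets have finite perimeter and finite measure, and are identified up to null sets. We use the directional perimeters $P_v$ and the language of chords recalled in Section 8. In $\mathbb R^3$ we put

$$
P:=\sum_iP_{e_i},\qquad P':=\sum_{i<j}P_{e_i-e_j}.
$$

Let $Q=[0,1]^3$, $r=\frac1{20}$ and $\sigma(x)=x_1+x_2+x_3$. For $X\subset Q$ let $\check X=(1,1,1)-X$, and call $X$ *symmetric* if $\check X=X$. Consider the prisms

$$
U_l:=\{x\in Q:\ x_i+x_j<r\},\qquad\{i,j,l\}=\{1,2,3\},
$$

and their union $U$. Two pairs of indices always have an index in common, so $U\cap\check U=\emptyset$. These are the two pockets. We also need the symmetric convex sets $Z\subset K\subset Q_0$ given by

$$
\begin{aligned}
Q_0&:=Q\setminus(U\cup\check U),\\
K&:=\{x\in Q_0:\ \tfrac35\leqslant\sigma(x)\leqslant\tfrac{12}5\},\\
Z&:=\{x\in K:\ \tfrac15\leqslant x_i+x_j\leqslant\tfrac95\ \text{ for all }i<j\}.
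\end{aligned}
$$

Finally, set

$$
\alpha_*:=\frac2{1-r/2},\qquad v_*:=\frac14|Q|+\frac34|Q_0|,\qquad d(E):=P(E)-6+\alpha_*(1-|E|).
$$

**Lemma 4.1.** *We have $d(Q)=d(Q_0)=0$. If $E$ is symmetric and $K\subset E\subset Q$, then $d(E)\geqslant0$. If in addition $d(E)=0$ and $|E|=v_*$, then*

$$
P'(E)>\tfrac14P'(Q)+\tfrac34P'(Q_0).\tag{10}
$$

*Proof.* STEP I. For $x\in U_3$ let $m=\min\{x_1,x_2\}$ and define

$$
\omega_3(x):=\begin{cases}0&\text{if }x_3<m,\\ \frac12&\text{if }m<x_3<r-m,\\ 1&\text{if }x_3>r-m.\end{cases}
$$

Set $\omega_3=0$ outside $U_3$, and define $\omega_1,\omega_2$ by permuting the coordinates. The integral of $\omega_l$ along each chord of $U_l$ parallel to $e_l$ equals $1-r/2$.

At a point of $U$ with $x_1<x_2<x_3$, the triple $(\omega_1,\omega_2,\omega_3)$ is $(0,0,1)$ if $x_1+x_3>r$, and is $(0,\frac12,\frac12)$ if $x_1+x_3<r$. Hence $\sum_l\omega_l=1$ a.e. in $U$. In particular $|U|=\frac32r^2(1-r/2)$. Since $P(Q_0)=6(1-r^2)$, we get $d(Q_0)=0$. Clearly $d(Q)=0$.

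Almost every chord of $Q$ parallel to $e_l$ and lying outside $U_l\cup\check U_l$ meets $K$. Indeed, it contains points of $K$ with $x_l$ near $\frac35$ if $x_i+x_j\leqslant1$, and with $x_l$ near $\frac25$ otherwise. Let $\iota_l$ be the characteristic function of the union of those chords of $U_l$, parallel to $e_l$, which miss $E$. Let $A_l$ be the area of the cross section of this union. Then

$$
P(E)\geqslant6-4\sum_lA_l,\qquad
1-|E|\geqslant2|U\setminus E|\geqslant2\int\sum_l\omega_l\iota_l=(2-r)\sum_lA_l .
$$

As $\alpha_*(2-r)=4$, it follows that $d(E)\geqslant0$.

STEP II. Assume $d(E)=0$. Then $E\supset Q_0$ and $\chi_{U\setminus E}=\sum_l\omega_l\iota_l$ a.e.

For a.e. $x_1\in(0,r/2)$ and a.e. $x_2,x_3\in(x_1,r-x_1)$, the number $\frac12(\iota_2+\iota_3)$ is therefore $0$ or $1$. This means that $\iota_3(x_1,x_2)=\iota_2(x_1,x_3)$, so both equal a function $g_1(x_1)\in\{0,1\}$. Define $g_2,g_3$ in the same way. At a.e. point of $U$ whose smallest coordinate is $x_i$, we then have $\chi_{U\setminus E}=g_i(x_i)$.

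Evaluating the inequality $\iota_1\leqslant\chi_{U\setminus E}$ where $x_1<x_2<x_3<r-x_2$, we find $g_2(x_2)\leqslant g_1(x_1)$. Likewise $g_j(b)\leqslant g_i(a)$ for all $i\neq j$ and a.e. $0<a<b<r/2$. Hence $g_1=g_2=g_3=\chi_{(0,t)}$ for some $t\in[0,r/2]$, and

$$
U\setminus E=\{x\in U:\ \min_ix_i<t\},\qquad A_l=\tfrac12\big(r^2-(r-2t)^2\big).
$$

The condition $|E|=v_*$ means $|U\setminus E|=\frac34|U|$, that is, $t=r/4$.

STEP III. The chords of $Q$ parallel to $e_1-e_2$ are labelled by $(a,z)=(x_1+x_2,x_3)\in[0,2]\times[0,1]$, and their measure is $da\,dz$. Hence $P'(Q)=12$ and $P'(Q_0)\leqslant12-12r$. The right hand side of (10) is thus at most $12-9r$.

Apart from a null set, such a chord misses $E$ only if its midpoint $(a/2,a/2,z)$ lies in the closure of $U\setminus E$ or of $\check U\setminus E$. In the first case either $a\leqslant2t$, or $z\leqslant t$ and $a\leqslant2r$. The second case is symmetric. The chords missing $E$ therefore have measure at most $4t(1+r)$, and the same holds in the other two directions. Consequently

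$$
P'(E)\geqslant12-24t(1+r)=12-6r(1+r)>12-9r.\qquad\square
$$

We now take parameters

$$
0<\eta\leqslant1,\qquad\Lambda>102,\qquad|\alpha-\alpha_*|\leqslant1,\qquad2\Lambda-1\leqslant\mu\leqslant2\Lambda,\tag{11}
$$

and define, for pairs $F\subset E$,

$$
\mathcal T_0(E,F):=P(E)+\eta P'(E)+P(F)+\Lambda rP'(F),\qquad\mathcal V_0(E,F):=\alpha|E|+\mu|F| .
$$

A pair is *optimal* if it minimizes $\mathcal T_0-\mathcal V_0$ under the constraint $F\subset E\subset Q$. By compactness and lower semicontinuity, optimal pairs exist and form a compact set in $L^1$, and limits of optimal pairs for converging parameters are optimal. A pair is *symmetric* if both its sets are.

**Lemma 4.2.** *Let $(E,F)$ be optimal. Then:*

(a) $F\supset Z$;

(b) *$|K\setminus F|\to0$ as $\Lambda\to\infty$, uniformly with respect to the pair and to the other parameters;*

(c) *for $X=Q$ and for $X=Q_0$,*

$$
d(E)+\eta P'(E)-(\alpha-\alpha_*)|E|\leqslant\eta P'(X)-(\alpha-\alpha_*)|X|.\tag{12}
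$$

*Proof.* (a) We have

$$
Z=\big[\tfrac15,\tfrac45\big]^3+\sum_{i<j}\big[-\tfrac1{10},\tfrac1{10}\big](e_i-e_j).
$$

Indeed, the facets of this Minkowski sum have normals $\pm e_i$, $\pm(e_i+e_j)$ and $\pm(1,1,1)$, and its support function in these directions gives the inequalities defining $Z$. So the chords of $Z$ have length at least $\frac35$ in the directions $e_i$, and at least $\frac15$ in the directions $e_i-e_j$. By Proposition 8.1(c), for every $X$,

$$
P(X\cup Z)\leqslant P(X)+10|Z\setminus X|,\qquad P'(X\cup Z)\leqslant P'(X)+30|Z\setminus X| .
$$

Comparison with $(E\cup Z,F\cup Z)$ gives

$$
0\leqslant(50+30r\Lambda-\mu)\,|Z\setminus F|\leqslant(51-\Lambda/2)\,|Z\setminus F|,
$$

and (a) follows.

(b) The set $K\setminus Z$ is the union of the sets

$$
K_{ij}:=\{x\in K:\ x_i+x_j<\tfrac15\ \text{ or }\ x_i+x_j>\tfrac95\},\qquad i<j .
$$

They are pairwise disjoint. Two sums below $\frac15$ would force $\sigma<\frac25$, two sums above $\frac95$ are excluded symmetrically, and one of each kind is impossible because the pairs share an index.

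Each $K_{ij}$ is a union of chords of $K$ parallel to $e_i-e_j$. The chord through $x$ has length

$$
\ell(x)=\min\{x_i+x_j,\,2-x_i-x_j\},
$$

which exceeds $r$ a.e. Almost every other chord of $K$ in this direction meets $Z$, near its point with $x_i=x_j$, and so meets $F$. Proposition 8.1(c) therefore gives

$$
rP'(F\cup K)-rP'(F)\leqslant2\int_{K\setminus F}\frac r\ell .
$$

Comparing with $(E\cup K,F\cup K)$, we obtain

$$
2\Lambda\int_{K\setminus F}\Big(1-\frac r\ell\Big)\leqslant2P(K)+P'(K)+1 .
$$

The integrand is a fixed function, positive a.e. in $K\setminus Z$. This proves (b).

(c) For $X=Q$, compare with $(Q,F)$. For $X=Q_0$, first intersect $F$ with $\{x_i+x_j\geqslant r\}$. No directional perimeter increases. We remove whole chords parallel to $e_i-e_j$, of length less than $r$, so $P_{e_i-e_j}(F)$ drops by at least $2/r$ times the volume removed. Since $\mu\leqslant2\Lambda$, the quantity $P(F)+\Lambda rP'(F)-\mu|F|$ does not increase. The same holds for the half–spaces $\{x_i+x_j\leqslant2-r\}$. After all six cuts, comparison with $(Q_0,F\cap Q_0)$ gives (12). $\square$

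The next lemma shows that the volume of $E$ jumps as $\alpha$ varies.

**Lemma 4.3.** *There exist $\eta$ and $\Lambda$ such that, for all $\alpha,\mu$ as in (11), every symmetric optimal pair satisfies*

$$
|E|\neq v_*,\qquad|E|<v_*\ \text{ if }\alpha=\alpha_*-1,\qquad|E|>v_*\ \text{ if }\alpha=\alpha_*+1.\tag{13}
$$

*Proof.* We first show that, if $\eta$ is small, (13) holds for every symmetric $E$ with $K\subset E\subset Q$ which satisfies both inequalities (12).

For $\alpha=\alpha_*+1$ these give $1-|E|\leqslant12\eta$, and for $\alpha=\alpha_*-1$ they give $|E|-|Q_0|\leqslant12\eta$. This proves the last two assertions. If $|E|=v_*$, we combine the two inequalities with weights $\frac14$ and $\frac34$ and get

$$
d(E)+\eta P'(E)\leqslant\eta\big(\tfrac14P'(Q)+\tfrac34P'(Q_0)\big).
$$

Suppose that this happens along a sequence $\eta\to0$. Since $d\geqslant0$, a subsequence of the sets converges to a symmetric set between $K$ and $Q$, of volume $v_*$, which has $d=0$ and violates (10). This is impossible.

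Now fix such an $\eta$. Suppose that one of the assertions (13) fails for symmetric optimal pairs with $\Lambda\to\infty$. By (12) the sets $E$ have bounded perimeter, so we may assume that they converge, as do the parameters $\alpha$. By Lemma 4.2, the limit contains $K$ and satisfies (12). It is symmetric and still violates (13), a contradiction. $\square$

**Proposition 4.4.** *There exist parameters as in (11) and an optimal pair $(E^*,F^*)$ such that*

$$
\mathcal V_0(E,F)\neq\mathcal V_0(E^*,F^*)\quad\text{for every symmetric optimal pair }(E,F).
$$

*Proof.* Fix $\eta$ and $\Lambda$ as in Lemma 4.3.

STEP I. By Lemma 4.2(a), both sets of every optimal pair coincide with $Q$ in the slab $\{\frac65\leqslant\sigma\leqslant\frac95\}$. We may therefore join the half $\{\sigma<\frac32\}$ of one optimal pair to the half $\{\sigma>\frac32\}$ of another without creating boundary. The energies of the two pairs that can be formed in this way add up to twice the minimum, so both are optimal. Joining $(E,F)$ with $(\check E,\check F)$, we see that symmetric optimal pairs exist.

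For given $\mu$, consider the set of $\alpha$ admitting a symmetric optimal pair with $|E|\leqslant v_*$, and the set of $\alpha$ admitting one with $|E|\geqslant v_*$. These sets are closed and cover $[\alpha_*-1,\alpha_*+1]$. By (13) both are nonempty, so they have a common point $\alpha(\mu)$.

STEP II. Let $\mathscr M_\mu\subset\mathbb R^2$ be the set of vectors $(|E|,|F|)$ of all optimal pairs for the parameters $(\alpha(\mu),\mu)$. Adding two minimality inequalities gives

$$
(\xi-\xi')\cdot\big(\alpha(\mu)-\alpha(\mu'),\,\mu-\mu'\big)\geqslant0\quad\text{for }\xi\in\mathscr M_\mu,\ \xi'\in\mathscr M_{\mu'} .
$$

So the convex hulls of the sets $\mathscr M_\mu$ have pairwise disjoint interiors. Only countably many of these interiors are nonempty. We fix $\mu$ such that $\mathscr M_\mu$ lies on a line, and take $\alpha=\alpha(\mu)$.

There are two optimal pairs with different values of $|E|$. By Proposition 8.1(b), their union and their intersection are optimal. Hence the line has a direction whose first component is positive and whose second is nonnegative. Among optimal pairs, $\mathcal V_0$ is therefore a strictly increasing function of $|E|$.

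STEP III. The values of $|E|$ on symmetric optimal pairs form a compact set which omits $v_*$ and has points on both sides of it. Let $v_-<v_*<v_+$ be the nearest ones. Join two symmetric optimal pairs with these volumes, as in Step I. We obtain an optimal pair with $|E^*|=\frac12(v_-+v_+)$. No symmetric optimal pair has this volume, and Step II concludes the proof. $\square$

## 5. Symmetry breaking for nested crystals

A *triple* is a family $\mathbf E=(E_1,E_2,E_3)$ of subsets of $\mathbb R^N$ with $E_1\supset E_2\supset E_3$ and $|E_1|>0$. It is *symmetric* if the three sets have a common centre of symmetry. Given numbers $m_k>0$ and finite sets $\mathcal F_k$ of nonzero vectors, each spanning $\mathbb R^N$, let

$$
\mathcal T(\mathbf E):=\sum_{k=1}^3\sum_{v\in\mathcal F_k}P_v(E_k),\qquad\mathcal V(\mathbf E):=\sum_{k=1}^3m_k|E_k|,\qquad\mathcal R:=\frac{\mathcal T}{\mathcal V^{(N-1)/N}} .
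$$

The quotient $\mathcal R$ is invariant under dilations. We denote by $S$ its infimum over all triples, and by $S_{\rm sym}$ its infimum over symmetric triples. By the isoperimetric inequality, $S>0$.

**Lemma 5.1.** *The infimum $S$ is attained. If no minimizer is symmetric, then $S<S_{\rm sym}$.*

*Proof.* Let $(\mathbf E^n)$ be a minimizing sequence with $\mathcal V(\mathbf E^n)=1$. The perimeters are bounded. Summing the Sobolev inequality for $\chi_{E_1^n}$ over a grid of unit cubes, we find a cube containing a fixed positive amount of $E_1^n$. After translations, a subsequence converges in $L^1_{\rm loc}$ to a triple $\mathbf E$ with $\vartheta:=\mathcal V(\mathbf E)\in(0,1]$.

Given $\epsilon>0$, choose $\varrho$ with $|E_1\cap\{|x|>\varrho\}|<\epsilon$. For large $n$, some sphere of radius between $\varrho$ and $\varrho+1$ meets $E_1^n$ in area less than $\epsilon$. Cut $\mathbf E^n$ along this sphere and apply the definition of $S$ to both pieces. Letting $n\to\infty$ and then $\epsilon\to0$, we obtain

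$$
1\geqslant\vartheta^{(N-1)/N}+(1-\vartheta)^{(N-1)/N}.
$$

Hence $\vartheta=1$, the convergence holds in $L^1$, and $\mathbf E$ is a minimizer.

If $S=S_{\rm sym}$, we may take the $\mathbf E^n$ symmetric. Convergence in $L^1$ keeps their centres bounded, so $\mathbf E$ is symmetric. $\square$

**Proposition 5.2.** *For every $N\geqslant3$ there exist $m_k$ and $\mathcal F_k$ such that $S<S_{\rm sym}$.*

*Proof.* By Lemma 5.1, it suffices to find data for which no minimizer is symmetric. We begin with $N=3$. Take the parameters and the pair given by Proposition 4.4, and let $\mathbf E^*=(Q,E^*,F^*)$. For small $\delta>0$ set

$$
\mathcal T(\mathbf E)=P(E_1)+\delta\,\mathcal T_0(E_2,E_3),\qquad\mathcal V(\mathbf E)=m_1|E_1|+\delta\,\mathcal V_0(E_2,E_3),
$$

where $m_1=4+O(\delta)$ is determined by

$$
2\,\mathcal T(\mathbf E^*)=3\,\mathcal V(\mathbf E^*).\tag{14}
$$

STEP I. We show that, if $\delta$ is small, the outer set of every minimizer is a box, that is, a product of intervals.

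Normalize $|E_1|=1$. Comparison with $(Q,\emptyset,\emptyset)$ gives $\mathcal T(\mathbf E)\leqslant6+O(\delta)$. By Proposition 8.2, there is a box $Q'$ of unit volume with

$$
P(E_1)-P(Q')\geqslant\gamma y,\qquad y:=|E_1\triangle Q'|\leqslant2 .
$$

Replace $\mathbf E$ by $(Q',E_2\cap Q',E_3\cap Q')$. Then $\mathcal T$ decreases by at least $\gamma y$, and $\mathcal V$ decreases by at most $\delta(\alpha+\mu)y$. As $\mathcal T\leqslant7$ and $\mathcal V\geqslant1$, the quotient $\mathcal R$ is multiplied by at most

$$
\frac{1-\gamma y/7}{(1-\delta(\alpha+\mu)y)^{2/3}} .
$$

For small $\delta$ this is less than $1$ unless $y=0$.

STEP II. We show that this box is a cube. Choose a plane $\{x_i-x_j=c\}$ which bisects $\mathcal V(\mathbf E)$. The reflection in this plane preserves the surface tensions of $P$ and $P'$. Reflecting either half of $\mathbf E$, we obtain two triples, each with the same $\mathcal V$ as $\mathbf E$, whose values of $\mathcal T$ add up to at most $2\mathcal T(\mathbf E)$. Both are minimizers, so their outer sets are boxes.

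The sections of these two boxes in the variables $(x_i,x_j)$ are rectangles with sides parallel to the axes, symmetric about the line $x_i-x_j=c$. They are therefore squares, and they have the same diagonal. The section of $E_1$ consists of one half of each, so it is that same square.

STEP III. Let $\mathbf E$ be a minimizer, normalized so that $E_1=Q$. For any triple,

$$
\max_{t>0}\,(\mathcal Tt^2-\mathcal Vt^3)=\tfrac4{27}\mathcal R^3,
$$

and the maximum is attained only at $t=2\mathcal T/(3\mathcal V)$. By the optimality of $(E^*,F^*)$ and by (14),

$$
\tfrac4{27}S^3\geqslant(\mathcal T-\mathcal V)(\mathbf E)\geqslant(\mathcal T-\mathcal V)(\mathbf E^*)=\tfrac4{27}\mathcal R(\mathbf E^*)^3\geqslant\tfrac4{27}S^3 .
$$

Equality holds throughout. Thus $(E_2,E_3)$ is an optimal pair and $2\mathcal T(\mathbf E)=3\mathcal V(\mathbf E)$. It follows that $\mathcal V=2(\mathcal T-\mathcal V)$ takes the same value at $\mathbf E$ and at $\mathbf E^*$, whence

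$$
\mathcal V_0(E_2,E_3)=\mathcal V_0(E^*,F^*).
$$

By Proposition 4.4, $\mathbf E$ is not symmetric about the centre of $Q$, which is its only possible centre. This settles the case $N=3$.

STEP IV. We pass from $N$ to $N+1$. Keep the numbers $m_k$ and add the vector $m_ke_{N+1}$ to $\mathcal F_k$. Denote the new functionals by $\widehat{\mathcal T}$ and $\widehat{\mathcal V}$.

For a triple $\mathbf E$ in $\mathbb R^{N+1}$, let $\mathbf E_z$ be its slice at $x_{N+1}=z$ and let $\pi\mathbf E$ be its essential projection on $\mathbb R^N$. Put $w=\mathcal V(\pi\mathbf E)$. Since $\mathbf E_z\subset\pi\mathbf E$ for a.e. $z$,

$$
\widehat{\mathcal T}(\mathbf E)\geqslant\int\mathcal T(\mathbf E_z)\,dz+2w\geqslant S\int\mathcal V(\mathbf E_z)^{\frac{N-1}N}dz+2w\geqslant Sw^{-1/N}\,\widehat{\mathcal V}(\mathbf E)+2w .
$$

The last expression is attained, with the same $\widehat{\mathcal V}$, by the product of an interval and an $N$–dimensional minimizer with $\mathcal V=w$. So all these inequalities are equalities if $\mathbf E$ is a minimizer. Then a.e. nonempty slice coincides with $\pi\mathbf E$ and is a minimizer in $\mathbb R^N$. If $\mathbf E$ were symmetric, so would be $\pi\mathbf E$, contrary to the inductive assumption. $\square$

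## 6. Proof of Theorem 1.1

Fix $N\geqslant3$ and the data given by Proposition 5.2.

STEP I. We define the equation. Let $W\geqslant0$ be a smooth function which vanishes exactly at $0,1,2,3$, with $W''(0)>0$ and $W(s)=s^2$ for $s\geqslant4$. Let $G$ be smooth and nondecreasing, equal to $0$ for $s\leqslant\frac12$, equal to $m_1+\dots+m_k$ near $s=k$ for $k=1,2,3$, and constant for $s\geqslant3$.

For $v\in\mathcal F_k$ choose nonnegative functions $\zeta_{k,v}\in C_c^\infty((k-1,k))$, with pairwise disjoint supports, such that $\int\sqrt{2W}\zeta_{k,v}=1$. For $\kappa>0$ set

$$
A(s):=\kappa I+\sum_{k=1}^3\sum_{v\in\mathcal F_k}\zeta_{k,v}(s)^2\,v\otimes v .
$$

We consider (1) with

$$
B=\varepsilon A,\qquad H=G-\varepsilon^{-1}W .
$$

Conditions (2) and (3) hold, with $s_0=1$. Let $c_\varepsilon$ be the least energy. For $u\geqslant0$ we write

$$
a=\frac\varepsilon2\int A(u)Du\cdot Du,\qquad b=\frac1\varepsilon\int W(u),\qquad g=\int G(u),
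$$

so that $J(u(\cdot/t))=at^{N-2}+(b-g)t^N$. We also put $c_N=(N-1)^{N-1}/N^N$.

STEP II. We show that, for a suitable $\kappa$,

$$
\limsup_{\varepsilon\to0}c_\varepsilon<c_NS_{\rm sym}^N.\tag{15}
$$

There is a triple of smooth bounded open sets $E_3\Subset E_2\Subset E_1$ with $\mathcal R<S_{\rm sym}$. To obtain it, intersect a minimizer with a large ball, mollify the three characteristic functions, and take superlevel sets at suitable regular values $t_1<t_2<t_3$, using the coarea formula.

As $\kappa\to0$, the norms

$$
\phi_k(\nu):=\int_{k-1}^k\sqrt{2(W(s)+\kappa)\,A(s)\nu\cdot\nu}\;ds
$$

converge to $\sum_{v\in\mathcal F_k}|v\cdot\nu|$, uniformly on the unit sphere. Fix $\kappa$ so small that $\mathcal T_\kappa:=\sum_k\int_{\partial E_k}\phi_k(\nu)$ satisfies $\mathcal T_\kappa<S_{\rm sym}\mathcal V^{(N-1)/N}$. Then dilate the triple so that $(N-1)\mathcal T_\kappa=N\mathcal V$.

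We modify $\sum_k\chi_{E_k}$ in a layer of width $O(\varepsilon)$ inside each $\partial E_k$. For $y\in\partial E_k$ with outer normal $\nu$, set $u(y-\varepsilon z\nu)=\varphi(y,z)$, where

$$
\varphi(y,0)=k-1,\qquad\partial_z\varphi=\sqrt{\frac{2(W(\varphi)+\kappa)}{A(\varphi)\nu\cdot\nu}}\quad\text{until }\varphi=k .
$$

For small $\varepsilon$ this defines a Lipschitz function with compact support, whose tangential derivatives are bounded independently of $\varepsilon$. Integration in normal coordinates gives

$$
a\to\tfrac12\mathcal T_\kappa,\qquad\limsup b\leqslant\tfrac12\mathcal T_\kappa,\qquad g\to\mathcal V .
$$

Since $N\geqslant3$, we have $\mathcal V>\frac12\mathcal T_\kappa$. Hence (5) yields

$$
\limsup_{\varepsilon\to0}c_\varepsilon\leqslant\max_{t>0}\Big(\tfrac12\mathcal T_\kappa t^{N-2}+\big(\tfrac12\mathcal T_\kappa-\mathcal V\big)t^N\Big)=\frac{\mathcal T_\kappa}N=c_N\frac{\mathcal T_\kappa^N}{\mathcal V^{N-1}},
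$$

the maximum being attained at $t=1$. This proves (15).

STEP III. Suppose that, along a sequence $\varepsilon\to0$, there are least energy solutions $u=u_\varepsilon$ with a centre of symmetry. We first bound $a$, $b$ and $g$. Constants may now depend on $\kappa$.

By (4), $(N-2)a=N(g-b)$ and $c_\varepsilon=2a/N$. So $a$ is bounded, $b\leqslant g$ and $a\leqslant3g$. By the Cauchy–Schwarz inequality,

$$
\int\sqrt{2W(u)\,A(u)Du\cdot Du}\leqslant2\sqrt{ab}.\tag{16}
$$

The Sobolev inequality in $W^{1,1}$, applied to $\int_0^{\min\{u,1/2\}}\sqrt W$, then gives

$$
g\leqslant C\,|\{u>\tfrac12\}|\leqslant C(ab)^{\frac N{2(N-1)}} .
$$

Consequently $g\leqslant Cg^{N/(2N-2)}$ and $g\leqslant Cg^{N/(N-1)}$. The first exponent is less than $1$ and the second is greater than $1$. Therefore $b$ is bounded and, along a subsequence, $g\to g_0\in(0,\infty)$.

STEP IV. We derive a contradiction with (15). Let

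$$
X_k:=\{u>k-\tfrac12\},\qquad\Theta_{k,v}(s):=\int_0^s\sqrt{2W}\,\zeta_{k,v} .
$$

For $s\geqslant0$, the functions $\Theta_{k,v}-\chi_{(k-1/2,\infty)}$ and $G-\sum_km_k\chi_{(k-1/2,\infty)}$ are bounded in modulus by $CW$. Thus

$$
\|\Theta_{k,v}(u)-\chi_{X_k}\|_1\leqslant C\varepsilon,\qquad\sum_km_k|X_k|\to g_0 .
$$

By (16), $\|D\Theta_{k,v}(u)\|_1\leqslant C$. Since the $\zeta_{k,v}$ have disjoint supports, (16) also gives

$$
\sum_{k}\sum_{v\in\mathcal F_k}\|v\cdot D\Theta_{k,v}(u)\|_1\leqslant2\sqrt{ab}.
$$

Let $f_k$ be the convolution of $\chi_{X_k}$ with a standard radial mollifier of radius $\sqrt\varepsilon$. Comparing it with the mollification of $\Theta_{k,v}(u)$, we find

$$
\|f_k-\chi_{X_k}\|_1\leqslant C\sqrt\varepsilon,\qquad\sum_k\sum_{v\in\mathcal F_k}\|v\cdot Df_k\|_1\leqslant2\sqrt{ab}+C\sqrt\varepsilon .
$$

For $0<t<1$ the sets $\{f_k>t\}$ are nested and have a common centre of symmetry, and $\sum_km_k|\{f_k>t\}|\to g_0$. The coarea formula and Fatou's lemma give

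$$
\liminf_{\varepsilon\to0}2\sqrt{ab}\geqslant S_{\rm sym}\,g_0^{(N-1)/N}.
$$

Therefore

$$
c_\varepsilon=\max_{t>0}J(u(\cdot/t))\geqslant\max_{t>0}\big(2\sqrt{ab}\;t^{N-1}-gt^N\big)=c_N\frac{(2\sqrt{ab})^N}{g^{N-1}}\geqslant c_NS_{\rm sym}^N-o(1),
$$

which contradicts (15). Hence (a) holds for all small $\varepsilon$. Assertion (b) follows by considering $u(x)$ and $u(-x)$.

STEP V. It remains to arrange that $B'\leqslant0$. Fix $\varepsilon$. The support of $B'$ is a compact subset of $(0,3)$. Choose a smooth positive nonincreasing function $\omega$, with $\omega'$ compactly supported in $(0,\infty)$, and with $\omega'/\omega$ so negative on the support of $B'$ that $(\omega^2B)'\leqslant0$. Let $\Gamma'=\omega(\Gamma)$ and $\Gamma(0)=0$.

The substitution $u=\Gamma(\widetilde u)$ replaces $(B,H)$ by $((\omega^2B)\circ\Gamma,\,H\circ\Gamma)$. It preserves (2), (3), solutions, energies and centres of symmetry. The new matrix is nonincreasing and has the required form. $\square$

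## 7. Some open problems

**Problem 7.1.** Let $N=2$. Does every solution of (1) have exactly one critical point? By Theorem 1.2(a), a positive answer would give the symmetry of all solutions.

**Problem 7.2.** Let $N\geqslant3$ and $h(s)=-s+s^q$. Can a least energy solution of (1) fail to have a centre of symmetry?

**Problem 7.3.** Does Theorem 1.2(a) remain true for $N\geqslant3$? Our construction gives no information on the critical points of the solutions in Theorem 1.1.

## 8. Appendix: directional perimeters and nodal sets

For the theory of sets of finite perimeter we refer to [AFP]. Let $E\subset\mathbb R^N$ have finite perimeter and finite measure. For $v\neq0$ set

$$
P_v(E):=\int_{\partial^*E}|v\cdot\nu_E|\,d\mathcal H^{N-1}.
$$

This functional is lower semicontinuous in $L^1$.

Parametrize the lines parallel to $v$ as $t\mapsto y+tv$, with $y$ orthogonal to $v$, and give them the measure $d\lambda_v=|v|\,dy$. The *length* of the intersection of a line with $E$ is measured in the parameter $t$. The line *meets* $E$ if this length is positive, and *misses* $E$ otherwise. For a convex set, the intersections are its *chords*.

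By Fubini's theorem, $|E|$ is the $\lambda_v$–integral of the length. By the slicing theorem, $P_v(E)$ is the $\lambda_v$–integral of the number of essential endpoints. The following facts are then checked on each line separately.

**Proposition 8.1.** *Let $E,F$ be as above and let $X$ be convex. Then:*

(a) *$P_v(E)\geqslant2\lambda_v\{\text{lines meeting }E\}$, with equality if $E$ is convex;*

(b) *$P_v(E\cup F)+P_v(E\cap F)\leqslant P_v(E)+P_v(F)$, and $P_v(E\cap X)\leqslant P_v(E)$;*

(c) *if $X$ is bounded, $P_v(E\cup X)\leqslant P_v(E)+2\lambda_v\{\text{lines meeting }X\text{ and missing }E\cap X\}$.*

The Wulff shape of $P=\sum_iP_{e_i}$ is a cube. By [FMP, Theorem 1.1], a set of unit volume with almost minimal $P$ is close in measure to a translate of the unit cube. Combining this with [FZ, Theorem 1.4] gives the next statement.

**Proposition 8.2.** *There exists $\gamma>0$ with the following property. If $E\subset\mathbb R^3$, $|E|=1$ and $P(E)\leqslant6+\gamma$, then there is a product of intervals $Q'$ with $|Q'|=1$ and*

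$$
P(E)-P(Q')\geqslant\gamma\,|E\triangle Q'| .
$$

Finally, a nontrivial solution of a linear second order elliptic equation with smooth coefficients in a connected planar domain vanishes to finite order at each of its zeros. After a linear change of variables, its leading term there is a homogeneous harmonic polynomial [HW].

**Lemma 8.3.** *Let $w\in C(\mathbb R^2)$ be a nontrivial solution of such an equation in a connected open set containing a point $y$. If $\{w>0\}$ and $\{w<0\}$ are connected, then $w$ and $Dw$ do not both vanish at $y$.*

*Proof.* Otherwise the leading polynomial has degree at least two. There are then four short segments issuing from $y$ on which, in cyclic order, $w$ has the signs $+,-,+,-$. Joining the two positive segments by a simple arc in $\{w>0\}$, we obtain a Jordan curve in $\{w\geqslant0\}$ which separates the two negative ones. This contradicts the connectedness of $\{w<0\}$. $\square$
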